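\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\fas}{fas}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tur\'an theorems for arbitrary families of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges may need to be reversed to make an $n$-vertex tournament transitive, if it avoids a given finite family of tournaments? We show that the answer is either of order $n^2$, or between $n^{1+\eps}$ and $n^{2-\eps}$, or at most $n2^{O(\sqrt{\log n})}$, and we characterise the families of each kind. The last bound is best possible, and it rests on an induced strengthening of the recent theorem of Gishboliner and Li on ordered forests. For a single forbidden tournament we determine the order of magnitude, in some cases conditionally on the K\H{o}v\'ari--S\'os--Tur\'an conjecture. In particular, we prove unconditionally a conjecture of Gir\~ao and Narayanan: the answer for the two-fold blow-up of the cyclic triangle is $\Theta(n\log n)$.
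\end{abstract}

\maketitle

\section{Introduction}
Extremal graph theory begins with a division of its problems into three kinds. The Tur\'an number of a finite family of graphs is quadratic if no member is bipartite, at most linear if some member is a forest, and between $n^{1+\eps}$ and $n^{2-\eps}$ otherwise. In this paper we establish the corresponding division for tournaments.

By the theorem of Erd\H{o}s and Moser~\cite{em}, large tournaments cannot avoid transitive patterns, so transitive tournaments take the place of empty graphs. The place of the number of edges is taken by $\fas(T)$, the least number of edges whose reversal makes $T$ transitive. Given a family $\HH$ of non-transitive tournaments, let
\[
f(n,\HH)=\max\{\fas(T): T \text{ has $n$ vertices and contains no member of } \HH\}.
\]
Write $A\Rightarrow B$ if every vertex of $A$ beats every vertex of $B$. The \emph{cyclic blow-up} $\Delta(a,b,c)$ consists of transitive sets $A,B,C$ of sizes $a,b,c\ge 1$ with $A\Rightarrow B\Rightarrow C\Rightarrow A$. We put $\Delta_t=\Delta(t,t,t)$.

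Prompted by a question of Bollob\'as about colourings, Fox and Sudakov~\cite{fs} proved that $f(n,\Delta_t)=o(n^2)$. In other words, there is a least integer $\mathcal{D}(t,\delta)$ such that every tournament $T$ on $n\ge \mathcal{D}(t,\delta)$ vertices with $\fas(T)\ge\delta n^2$ contains $\Delta_t$. Long~\cite{long} showed that $\mathcal{D}(t,\delta)=(1/\delta)^{\Theta(t)}$. Gir\~ao and Narayanan~\cite{gn} then proved that $f(n,\Delta_t)=O(n^{2-1/\lceil t/2\rceil})$ for $t\ge3$. They also found that the case $t=2$ behaves differently: they placed $f(n,\Delta_2)$ between constant multiples of $n\log n$ and $n(\log n)^2$, and conjectured that the lower bound is the truth.

Our first result treats every finite family, and identifies what is special about $\Delta_2$. Following Shapira and Yuster~\cite{sy}, call a tournament a \emph{tournament forest} if its vertices can be split into two transitive sets so that the edges from the second set to the first form a forest. The tournament $\Delta_2$ is an example.

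\begin{theorem}\label{thm:family}
Let $\HH$ be a finite family of non-transitive tournaments.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\HH$ contains no cyclic blow-up, then $f(n,\HH)=\Theta(n^2)$.
\item If $\HH$ contains a cyclic blow-up but no tournament forest, then for some $\eps>0$ and all large $n$ we have $n^{1+\eps}\le f(n,\HH)\le n^{2-\eps}$.
\item If $\HH$ contains a cyclic blow-up and a tournament forest, then
\[ f(n,\HH)\le n2^{O(\sqrt{\log n})}. \]
\end{enumerate}
Moreover, some family as in \textup{(iii)} has $f(n,\HH)\ge n2^{\sqrt{\log n}-O(\log\log n)}$.
\end{theorem}

Our second result gives the order of magnitude when a single tournament is forbidden. By Theorem~\ref{thm:family}(i) only cyclic blow-ups need to be considered, and clearly $f(n,\Delta_1)=0$.

\begin{theorem}\label{thm:single}
Let $H=\Delta(a,b,c)\ne\Delta_1$, where $a\le\min(b,c)$.
\begin{enumerate}[label=\textup{(\roman*)}]
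\item If $a=1$, then $f(n,H)=\Theta(n)$.
\item If $a=2$, then $f(n,H)=\Theta(n\log n)$.
\item If $a\ge3$, then with $r=\lceil a/2\rceil$ and $k=\max\{a,\min(b,c)-r+1\}$,
\[ \Omega(\ex(n,K_{r,k}))\le f(n,H)\le O(n^{2-1/r}). \]
\end{enumerate}
\end{theorem}

Part (ii) proves the conjecture of Gir\~ao and Narayanan; in Ramsey form, it gives
\[ \mathcal{D}(2,\delta)=\Theta\bigl(\delta^{-1}\log(1/\delta)\bigr). \]
Part (iii) is due to them when $a=b=c$. Its two bounds agree whenever $k>(r-1)!$, by the construction of Alon, R\'onyai and Szab\'o~\cite{ars}. This covers all $a\le 8$, and every $a$ once $b$ and $c$ are large. In general their agreement would follow from the K\H{o}v\'ari--S\'os--Tur\'an conjecture, on which we make no progress.

The main step towards Theorem~\ref{thm:family} concerns ordered graphs, that is, graphs with a linear order on their vertices, which copies must respect. Call an ordered forest \emph{two-sided} if its vertices split into an initial and a terminal segment with every edge running between the two. Tur\'an problems for these forests go back to F\"uredi and Hajnal~\cite{fh} and Pach and Tardos~\cite{pt}. Pettie and Tardos~\cite{pettie} showed that $n2^{\Omega(\sqrt{\log n})}$ edges may be needed to force one. After partial results of Kor\'andi, Tardos, Tomon and Weidert~\cite{kttw}, Gishboliner and Li~\cite{gl} recently proved that $n2^{O(\sqrt{\log n})}$ edges always suffice. A subtournament is determined by its forward edges as well as its backward ones, so we need \emph{induced} copies. Our third result provides them.

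\begin{theorem}\label{thm:forest}
For every two-sided ordered forest $F$ there are $C,\eps>0$ such that the following holds for all integers $n\ge2$ and $m\ge1$. Every ordered graph with $n$ vertices and at least $mn2^{C\sqrt{\log n}}$ edges contains either an induced copy of $F$, or a set $S$ of at least $m$ vertices spanning at least $\eps|S|^2$ edges.
\end{theorem}

In particular, for fixed $s$, an ordered graph with no $K_{s,s}$ and no induced $F$ has at most $n2^{O(\sqrt{\log n})}$ edges. The statement about copies that need not be induced is the theorem of~\cite{gl}, and we claim no novelty for it, although our proof does not use it. For unordered graphs, induced forests were found in biclique-free graphs in~\cite{kp,sss,hmst}, and induced Tur\'an problems in graphs without dense subsets were studied in~\cite{fnp}.

Section~\ref{sec:prelim} describes the optimal orderings of $\Delta_t$-free tournaments and gives the construction behind most of our lower bounds. Theorem~\ref{thm:forest} is proved in Section~\ref{sec:forest}, and Theorem~\ref{thm:family} in Section~\ref{sec:family}. We prove Theorem~\ref{thm:single} for $a\ge3$ in Section~\ref{sec:blow} and for $a\le2$ in Section~\ref{sec:excep}. Section~\ref{sec:conc} lists some problems that remain.

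\section{Preliminaries}\label{sec:prelim}
Logarithms are binary. Implied constants may depend on the forbidden patterns, but not on $n$. We use the following standard facts; the first is from~\cite{kst}, and the second is the basic form of dependent random choice~\cite{drc}.

\begin{proposition}\label{kst}
A $K_{s,s}$-free graph on $N$ vertices has $O_s(N^{2-1/s})$ edges. \qed
\end{proposition}

\begin{proposition}\label{drc}
For all $r,R\in\mathbb N$ there is a $C$ with the following property. In a bipartite graph with at most $\ell$ vertices in each class and at least $C\ell^{2-1/r}$ edges, each class contains $R$ vertices, any $r$ of which have at least $R$ common neighbours. \qed
\end{proposition}

We also need the theorem of Fox and Sudakov~\cite{fs} mentioned above.

\begin{proposition}\label{foxsud}
For fixed $t$, a $\Delta_t$-free tournament $T$ on $\ell$ vertices has $\fas(T)=o(\ell^2)$. \qed
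\end{proposition}

Every tournament on $2^{k-1}$ vertices has a transitive set of size $k$~\cite{em}. When $t$ is given, we always write $R=2^t$. Thus a $\Delta_t$-free tournament has no $R$-sets $A,B,C$ with $A\Rightarrow B\Rightarrow C\Rightarrow A$.

An ordering of a tournament $T$ is \emph{optimal} if exactly $\fas(T)$ edges point backwards in it. The ends of a backward edge are \emph{back-neighbours}. Reversing both the edges and the ordering preserves optimality, and we refer to this operation when we argue by symmetry. The next facts follow by rearranging an interval or moving one vertex; see~\cite{long,gn}.

\begin{proposition}\label{optimal}
Let $I$ be an interval of an optimal ordering of $T$. Then $I$ is optimally ordered as a tournament in its own right, and its last vertex is beaten by at least half of its other vertices. \qed
\end{proposition}

In the next three lemmas, $T$ is an optimally ordered $\Delta_t$-free tournament on $n\ge2$ vertices. A vertex of an interval $I$ is \emph{$\eps$-heavy in $I$} if it has at least $\eps|I|$ back-neighbours in $I$. The first two lemmas adapt steps from~\cite[Section~4]{gn}.

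\begin{lemma}\label{heavy}
For all $t$ and $\eps>0$ there are $\ell_0$ and $K$ such that the following hold for every interval $I$. If $|I|\ge\ell_0$, then each $\eps$-heavy vertex of $I$ lies in at least $\eps^2|I|^2/100$ cyclic triangles within $I$. In any case, $I$ has at most $K$ vertices that are $\eps$-heavy.
\end{lemma}

\begin{proof}
Let $\ell=|I|$ be large and let $v$ be $\eps$-heavy. By symmetry, $v$ beats at least $\eps\ell/2$ earlier vertices of $I$. Let $W$ consist of the $\lfloor\eps\ell/4\rfloor$ vertices immediately before $v$. At least $\eps\ell/10$ vertices $y\in W$ beat $v$, and $v$ beats at least $\eps\ell/4$ vertices $x\in I$ that precede $W$. Each such pair forms a cyclic triangle with $v$ unless it is a backward edge. By Propositions~\ref{foxsud} and~\ref{optimal}, $I$ spans $o(\ell^2)$ backward edges. This proves the first assertion.

Suppose that $K=\lceil100R/\eps^2\rceil$ vertices are $\eps$-heavy. For $(x,y)\in I^2$, let $d(x,y)$ count those of them with $v\to x\to y\to v$. The average of $d$ is at least $R$, and $\binom dR\ge d-R+1$. Hence some $R$ heavy vertices are all counted by at least $\ell^2/\binom KR$ common pairs $(x,y)$. For large $\ell$, Proposition~\ref{kst} finds a product of two $R$-sets among these pairs, and so a copy of $\Delta_t$. Short intervals are dealt with by increasing $K$.
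\end{proof}

Two intervals are \emph{$\ell$-separated} if each has at most $\ell$ vertices and at least $\ell$ vertices lie between them.

\begin{lemma}\label{separated}
There is an $s=s(t)\ge R$ such that, for every $\ell$, the backward edges between two $\ell$-separated intervals contain no $K_{s,s}$.
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{heavy} with $\eps=1/(12R)$, and let $s=K+2R$. Suppose that there is a backward $K_{s,s}$ between $\ell$-separated intervals $I<J$, and let $M$ be the interval between them. Then $|M|\ge\ell\ge 2R$, and $W=I\cup M\cup J$ has at most $3|M|$ vertices. Choose $R$-sets $A\subset I$ and $C\subset J$ from the $K_{s,s}$, avoiding the $\eps$-heavy vertices of $W$. At most $2R\eps|W|\le|M|/2$ vertices of $M$ have a back-neighbour in $A\cup C$. Any $R$-set $B$ of the other vertices of $M$ satisfies $A\Rightarrow B\Rightarrow C\Rightarrow A$, a contradiction.
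\end{proof}

Let $g(\ell)$ be the largest number of backward edges between two $\ell$-separated intervals of $T$, or zero if there are no such intervals.

\begin{lemma}\label{scales}
Every set $S$ of vertices spans $O(|S|^{2-1/s}\log n)$ backward edges. Furthermore,
\begin{equation}\label{eq:sum}
\fas(T)\le n+2n\sum_{\ell}\frac{g(\ell)}{\ell},
\end{equation}
where $\ell$ runs over the powers of two with $1\le\ell\le n/2$.
\end{lemma}

\begin{proof}
For each such $\ell$, cut the ordering into blocks of $\ell$ vertices, the last possibly shorter. An \emph{$\ell$-pair} is a pair of blocks with exactly one or two blocks between them. Each $\ell$-pair is $\ell$-separated, there are at most $2n/\ell$ of them, and each block lies in at most four. Any two non-consecutive vertices lie in the two blocks of some $\ell$-pair: take the largest $\ell$ for which their blocks are neither equal nor consecutive. This proves~\eqref{eq:sum}. By Lemma~\ref{separated} and Proposition~\ref{kst}, an $\ell$-pair $I,J$ accounts for $O(|S\cap(I\cup J)|\cdot|S|^{1-1/s})$ backward edges inside $S$. Summing over pairs and over $\ell$ gives the first assertion.
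\end{proof}

Finally, we describe our basic construction. Let $G$ be a bipartite graph with ordered classes $X$ and $Y$, each of size $\lfloor n/3\rfloor$. Add an ordered set $Z$ to bring the number of vertices up to $n$, and put $X<Z<Y$. Let $T_n(G)$ be the tournament whose backward edges are exactly the edges of $G$. It is the union of the transitive sets $L=X\cup Z$ and $Y$. This is the construction of~\cite{gn} with the middle set $Z$ added, which makes its distance from transitivity easy to compute.

\begin{proposition}\label{construction}
We have $\fas(T_n(G))=e(G)$. If $a,b,c,r,k$ are as in Theorem~\ref{thm:single}\textup{(iii)} and $G$ has no $K_{r,k}$, then $T_n(G)$ has no $\Delta(a,b,c)$.
\end{proposition}

\begin{proof}
Index $X$, $Y$ and part of $Z$ by the residues modulo $\lfloor n/3\rfloor$. The cyclic triangles $x_iz_{i+j}y_j$ with $x_iy_j\in E(G)$ are edge-disjoint, which proves the first assertion.

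Suppose that $A,B,C$ form a copy of $\Delta(a,b,c)$, and note that $r\le a\le k\le\min(b,c)$. Neither $L$ nor $Y$ meets all three classes, so one class lies in $Y$ and another in $L$. If the former beats the latter, they span a $K_{r,k}$ in $G$. Otherwise, the third class $W$ splits into $W\cap L$, which is completely joined in $G$ to the class in $Y$, and $W\cap Y$, which is completely joined to the class in $L$. If $W=A$, one of these parts has at least $r$ vertices, and we have a $K_{r,k}$. If $W=B$, then the part joined to $C$ has fewer than $r$ vertices, so the part joined to $A$ has at least $b-r+1\ge r$. As $\max(a,b-r+1)\ge k$, we again have a $K_{r,k}$. The case $W=C$ is the same.
\end{proof}

\section{Ordered forests}\label{sec:forest}
We first record the result of Pettie and Tardos~\cite{pettie}, which shows that the factor $2^{C\sqrt{\log n}}$ in Theorem~\ref{thm:forest} is needed.

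\begin{proposition}\label{pettie}
There is a two-sided ordered path $F_0$, with three vertices on the left and four on the right, with the following property. For every $N$, some bipartite graph with ordered classes $X<Y$ of size $N$ has $N2^{\sqrt{\log N}-O(\log\log N)}$ edges and no copy of $F_0$. In particular, this graph has no $K_{4,4}$. \qed
\end{proposition}

We shall embed $F$ by a branching random walk, as in entropy proofs of Sidorenko's inequality for trees. The walk has to put the vertices in the right order, and it has to stay diffuse enough to miss the edges that we do not want. The next lemma arranges both. It attaches labels $U,V$ to the ends of a random edge, together with some data $Z$, so that for fixed $Z$ the labels control the order. The data are found by averaging mutual information over scales, in the spirit of the entropy decrement argument of Tao~\cite{tao}. We write $\Ent$ for entropy and $\Inf$ for mutual information.

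\begin{lemma}\label{labels}
For every integer $q\ge2$ and every $0<\gamma<1$ there is a $C_0$ such that the following holds for all large $n$ and all $m\ge1$. Let $G$ be a non-empty bipartite graph on a subset of $[n]$ with minimum degree $D\ge m2^{C_0\sqrt{\log n}}$. Let $(X,Y)$ be a uniformly random edge, with $X$ in the first class. Then there are random variables $U,V,Z$ with finitely many values, where each of $U$ and $V$ is uniform on $[q]$, such that $\hat X=(X,U,Z)$ and $\hat Y=(Y,V,Z)$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(x,u,z)$ and $(x',u',z)$ are possible values of $\hat X$ and $u'\ge u+2$, then $x<x'$.
\item The expected total variation distance between the law of $U$ given $\hat Y$ and the uniform law on $[q]$ is at most $\gamma$.
\item With probability at least $1-\gamma$, the value of $\hat Y$ is \emph{diffuse}, meaning that $\PP(X=x\mid\hat Y)\le1/m$ for every $x$.
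\end{enumerate}
The same holds with the roles of $(X,U)$ and $(Y,V)$ exchanged.
\end{lemma}

\begin{proof}
Let $h=\lceil4\gamma^{-1}\sqrt{q\log n}\rceil$, and choose $C_0$ so that $2^{C_0\sqrt{\log n}}\ge q^{2h/\gamma}$.

Given $(X,Y)$, choose a real number $\xi$ uniformly from $(X-1,X)$, and let $\nu_y$ be the law of $\xi$ given $Y=y$. For each $y$, cut $[0,n)$ into $q$ consecutive half-open intervals of equal $\nu_y$-measure, cut each of these in the same way, and continue for $h$ rounds. We call these intervals \emph{cells}. The density of $\nu_y$ is at most $1/D$, so every cell has length at least $D/q^h\ge1$. The \emph{marker} of a cell of length $\lambda$ is the least multiple of $2^{\lfloor\log\lambda\rfloor}$ in it, which is an integer.

For $i\in[h]$, consider the $q$ children of the cell that contains $\xi$ after $i-1$ rounds, in the system belonging to $Y$. Let $P_i$ be the sequence of their markers, and let $U_i\in[q]$ be the position of the child containing $\xi$. Then $U_1,\dots,U_h$ are uniform, independent of each other and of $Y$, and $P_i$ is a function of $(Y,U_{<i})$, where $U_{<i}=(U_1,\dots,U_{i-1})$. Exchanging the two classes, and using an independent uniform point of $(Y-1,Y)$, define markers $Q_j$ and positions $V_j$ for $j\in[h]$ in the same way.

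\begin{claim}\label{cheap}
Both $\sum_i\Ent(P_i,U_i\mid X)$ and $\sum_j\Ent(Q_j,V_j\mid Y)$ are at most $4q\log n$.
\end{claim}

\begin{proof}
Let $\lambda_i$ be the length of the cell containing $\xi$ after $i$ rounds. Let $\lambda_{i,u}$ be the length of the $u$th of the children considered in round $i$, and let $p$ be its marker. Given $X$, the marker is determined by the two integers
\[
\kappa=\lfloor\log\lambda_{i,u}\rfloor\qquad\text{and}\qquad w=p/2^\kappa-\lfloor X/2^\kappa\rfloor .
\]
We have $\Ent(\kappa)\le\log(1+\log n)$. Since $|p-X|\le\lambda_{i-1}+1\le2\lambda_{i-1}$, we also have $1+|w|\le6\lambda_{i-1}/\lambda_{i,u}$. The sum of $(1+|w|)^{-2}$ over all integers is less than $4$, so Gibbs' inequality gives
\[
\Ent(w)\le2\,\E\log(1+|w|)+2\le2\,\E\log(\lambda_{i-1}/\lambda_{i,u})+8.
\]
The lengths $\lambda_{i-1}$ and $\lambda_{i,u}$ are functions of $(Y,U_{<i})$, and $\lambda_i=\lambda_{i,U_i}$. Therefore
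\[
\sum_{u=1}^q\E\log(\lambda_{i-1}/\lambda_{i,u})=q\,\E\log(\lambda_{i-1}/\lambda_i).
\]
The right-hand side telescopes when summed over $i$, and $\lambda_0/\lambda_h\le n$. So for large $n$,
\[
\sum_i\Ent(P_i,U_i\mid X)\le2q\log n+h\bigl(q\log(1+\log n)+8q+\log q\bigr)\le4q\log n .
\]
The second sum is bounded in the same way.
\end{proof}

Put $\alpha_{ij}=\Inf(U_i;Q_j,V_j\mid Y,U_{<i})$ and $\beta_{ij}=\Inf(V_j;P_i,U_i\mid X,V_{<j})$. By the chain rule,
\[
\sum_i\alpha_{ij}\le\Ent(Q_j,V_j\mid Y)\qquad\text{and}\qquad\sum_j\beta_{ij}\le\Ent(P_i,U_i\mid X).
\]
Averaging over $[h]^2$ and using Claim~\ref{cheap}, we find a pair $(i,j)$ with
\begin{equation}\label{eq:pair}
\alpha_{ij}+\beta_{ij}+\frac{\Ent(P_i,U_i\mid X)+\Ent(Q_j,V_j\mid Y)}{h}\le\frac{16q\log n}{h^2}\le\gamma^2 .
\end{equation}
Take $U=U_i$, $V=V_j$ and $Z=(P_i,Q_j)$. The situation is symmetric, so it suffices to check (a)--(c) as stated.

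For (a), let $p$ be the $(u+1)$st marker in the first component of $z$. When $\hat X=(x,u,z)$, we have $x-1<\xi<p$, and so $x\le p$. When $\hat X=(x',u',z)$, we have $p<\xi<x'$. Hence $x<x'$.

For (b), note that $\hat Y$ is a function of $(Y,U_{<i},Q_j,V_j)$. Thus
\[
\Ent(U\mid\hat Y)\ge\Ent(U_i\mid Y,U_{<i})-\alpha_{ij}\ge\log q-\gamma^2,
\]
and (b) follows from the inequalities of Pinsker and Jensen.

For (c), we have $\Ent(\hat Y\mid Y)\le\Ent(U_{<i})+\Ent(Q_j,V_j\mid Y)\le2h\log q$ by~\eqref{eq:pair}. By Markov's inequality, with probability at least $1-\gamma$ the value $\hat y=(y,v,z)$ of $\hat Y$ satisfies $\PP(\hat Y=\hat y\mid Y=y)\ge q^{-2h/\gamma}$. For such a value and any $x$,
\[
\PP(X=x\mid\hat Y=\hat y)\le\frac{\PP(X=x\mid Y=y)}{\PP(\hat Y=\hat y\mid Y=y)}\le\frac{q^{2h/\gamma}}{D}\le\frac1m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Add a new first vertex and a new last vertex to $F$, join them, and attach each old component to one of them by a single edge between the two sides. The result is a two-sided tree containing $F$ as an induced subgraph, so we may assume that $F$ is a tree. Let it have $k$ vertices, and set
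\[
q=2k,\qquad\eps=\gamma=\frac{q^{-k}}{10k^2}.
\]
We may assume that $n$ is large, since for bounded $n$ the theorem is vacuous once $C$ is large.

Let $\Gamma$ be a graph on $[n]$ with at least $mn2^{C\sqrt{\log n}}$ edges, in which every set $S$ of at least $m$ vertices spans fewer than $\eps|S|^2$ edges.

\begin{claim}\label{diffuse}
If two independent random vertices each take every value with probability at most $1/m$, then they are adjacent in $\Gamma$ with probability less than $8\eps$.
\end{claim}

\begin{proof}
Each of the two laws is a convex combination of uniform laws on $m$-sets. If the claim failed, some $m$-sets $S_1,S_2$ would therefore have at least $8\eps m^2$ adjacent pairs in $S_1\times S_2$. Then $S_1\cup S_2$ would span at least $4\eps m^2\ge\eps|S_1\cup S_2|^2$ edges.
\end{proof}

Halve $[n]$ repeatedly. Every edge of $\Gamma$ joins the two halves of an interval at one of $\lceil\log n\rceil$ levels. Put $D=e(\Gamma)/(n\lceil\log n\rceil)$. Then some two halves $I<J$ have at least $D(|I|+|J|)$ edges between them, and these edges contain a graph $G$ of minimum degree at least $D$. If $C$ is large, Lemma~\ref{labels} applies to $G$, with $X\in I$ and $Y\in J$.

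We now give each left vertex of $F$ a random \emph{state} which is a value of $\hat X$, and each right vertex a state which is a value of $\hat Y$. Root $F$, and draw the state of the root from the law of $\hat X$ or $\hat Y$, as appropriate. Moving away from the root, draw the state of each vertex from the law of $\hat X$ given $\hat Y$, or of $\hat Y$ given $\hat X$, conditioning only on the state of its parent. The probability of an assignment is the product over edges of the joint probabilities of their two states, divided by the product over vertices $w$ of the $(\deg w-1)$st power of the probability of the state of $w$. So the law does not depend on the root. The two states on any edge have the law of $(\hat X,\hat Y)$. Hence all states have the same third coordinate, and their first coordinates give a homomorphism $\varphi$ from $F$ to $G$. We call the second coordinates \emph{labels}.

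Let $\mathcal E$ be the event that, for each $p\in[k]$, the $p$th vertex in the order of $F$ has label $2p$. Reveal the states one at a time, parents before children, and let $\pi_l$ be the probability that the first $l$ labels revealed are as $\mathcal E$ demands. Then $\pi_1=1/q$, and (b) gives $\pi_{l+1}\ge\pi_l/q-\gamma$. Thus $\PP(\mathcal E)\ge q^{-k}-k\gamma$. On $\mathcal E$ the map $\varphi$ is strictly increasing, by (a) and the fact that $I<J$.

Let $w,w'$ be distinct non-adjacent vertices of $F$, and condition on the states of the inner vertices of the path between them. Rooting $F$ at an inner vertex shows that the states of $w$ and $w'$ are now independent, each being drawn according to the state of its neighbour on the path. By (c), these neighbouring states are diffuse with probability at least $1-2\gamma$. By Claim~\ref{diffuse}, the probability that $\varphi(w)$ and $\varphi(w')$ are adjacent in $\Gamma$ is therefore at most $2\gamma+8\eps=10\gamma$.

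It follows that $\varphi$ is an induced ordered embedding with probability at least $q^{-k}-k\gamma-5k^2\gamma>0$.
\end{proof}

\section{Families}\label{sec:family}
We begin with the example showing that Theorem~\ref{thm:family}(iii) is sharp. Taking several copies of a forest in order to fix its position is an idea of Shapira and Yuster~\cite{sy}.

\begin{proposition}\label{familytight}
There is a tournament forest $H$ with
\[ f(n,\{\Delta_7,H\})\ge n2^{\sqrt{\log n}-O(\log\log n)}. \]
\end{proposition}

\begin{proof}
Take four disjoint copies of the path $F_0$ from Proposition~\ref{pettie}, with left sides $A_i$ and right sides $B_i$, and a set $M$ of seven isolated vertices. Order them as
\[ A_1<\dots<A_4<M<B_1<\dots<B_4, \]
and let $H$ be the tournament with this graph of backward edges. It is a tournament forest.

Let $G$ be the graph from Proposition~\ref{pettie} with $N=\lfloor n/3\rfloor$. It has no $K_{4,4}$, so by Proposition~\ref{construction} the tournament $T_n(G)$ has no $\Delta_7$ and is far enough from transitive. Suppose that it contains $H$. Four vertices of $M$ lie in $L$, or four lie in $Y$.

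In the first case, at most three vertices of $\bigcup A_i$ lie in $Y$, as otherwise $G$ would contain $K_{4,4}$. So some $A_i$ lies in $L$. Each vertex of $B_i$ forms a cyclic triangle with a vertex of $A_i$ and a vertex of $M\cap L$, and $L$ is transitive, so $B_i\subset Y$. In the second case the same argument gives first some $B_i\subset Y$, and then $A_i\subset L$. In both cases the orders of $A_i$ and $B_i$ agree with those of $L$ and $Y$, since each is the order of a transitive set. Hence $G$ contains $F_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
If $G$ is complete bipartite, then $T_n(G)$ is a cyclic blow-up, and so is each of its non-transitive subtournaments. With Proposition~\ref{construction}, this proves (i).

For the lower bound in (ii), let $k$ be the largest order of a member of $\HH$. The usual deletion argument gives a graph $G$ with no cycle of length at most $k$ and with at least $n^{1+\eps}$ edges, for some $\eps=\eps(k)>0$. Every subtournament of $T_n(G)$ on at most $k$ vertices is a tournament forest, so $T_n(G)$ contains no member of $\HH$.

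For the upper bounds, let $T$ be an optimally ordered tournament on $n$ vertices containing no member of $\HH$, and let $\Gamma$ be its ordered graph of backward edges. As $\HH$ contains a cyclic blow-up, $T$ is $\Delta_t$-free for some $t=t(\HH)$. By Lemma~\ref{scales}, every set $S$ spans $O(|S|^{2-1/s}\log n)$ edges of $\Gamma$. Taking $S=V(T)$ completes the proof of (ii).

Now let $H\in\HH$ be a tournament forest. List its two transitive sets one after the other, each in its transitive order, so that its backward edges form a two-sided forest $F$. An induced copy of $F$ in $\Gamma$ would span a copy of $H$ in $T$, so there is none. Take $C$ and $\eps$ from Theorem~\ref{thm:forest}. There is an $m=O((\log n)^s)$ such that every set $S$ of at least $m$ vertices spans fewer than $\eps|S|^2$ edges of $\Gamma$. Therefore
\[ \fas(T)=e(\Gamma)<mn2^{C\sqrt{\log n}}=n2^{O(\sqrt{\log n})}. \]
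This proves (iii), and the last assertion is Proposition~\ref{familytight}.
\end{proof}

\section{Cyclic blow-ups}\label{sec:blow}
The lower bound in Theorem~\ref{thm:single}(iii) follows from Proposition~\ref{construction}. Indeed, two random disjoint sets of $\lfloor n/3\rfloor$ vertices in an extremal $K_{r,k}$-free graph have, on average, a constant fraction of its edges between them.

For the upper bound, we build $\Delta(a,b,c)$ from two interlacing bicliques, as Gir\~ao and Narayanan do. Lemma~\ref{separated} allows us to finish with a short recursion.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:single}\textup{(iii)}]
Let $T$ be an optimally ordered tournament with no $\Delta(a,b,c)$, and hence no $\Delta_t$ for $t=\max(b,c)$. Let $\ell\ge64$ be a power of two, and let $I<J$ be $\ell$-separated. Cut each of them into at most $64$ consecutive pieces $I_1,I_2,\dots$ and $J_1,J_2,\dots$ of $\ell/64$ vertices, the last possibly shorter. Call $(i,j)$ \emph{rich} if there are at least $C'\ell^{2-1/r}$ backward edges between $I_i$ and $J_j$, where $C'$ is a large constant.

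\begin{claim}
There are no rich pairs $(i,j)$ and $(i',j')$ with $i'\ge i+2$ and $j'\ge j+2$.
\end{claim}

\begin{proof}
Suppose otherwise. By Proposition~\ref{drc}, there are transitive sets $A\subset I_i$ and $C\subset J_j$ of sizes $r$ and $c$ with $C\Rightarrow A$. Let $N$ be a large constant. Deleting a vertex destroys at most $\ell$ of the edges in question, so if $C'$ is large in terms of $N$, we can find $N$ vertex-disjoint pairs $(A,C)$ of this kind. Likewise, we can find $N$ vertex-disjoint pairs $(B,A')$ of transitive sets $B\subset I_{i'}$ and $A'\subset J_{j'}$, of sizes $b$ and $r$, with $A'\Rightarrow B$.

Any two of the four pieces are $(\ell/64)$-separated. By Lemma~\ref{separated} and Proposition~\ref{kst}, only $O(N^{2-1/s})$ backward edges join a pair of the first kind to a pair of the second. For large $N$ this is less than $N^2$, so some $(A,C)$ and $(B,A')$ have no backward edge between them. As $A<B<C<A'$, the set $A\cup A'$ is transitive and
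\[ A\cup A'\Rightarrow B\Rightarrow C\Rightarrow A\cup A'. \]
Since $2r\ge a$, this is a contradiction.
\end{proof}

Each of the at most $127$ values of $j-i$ thus belongs to at most two rich pairs. Hence
\[ g(\ell)\le256\,g(\ell/64)+64^2C'\ell^{2-1/r}. \]
As $r\ge2$, we have $256\cdot64^{-(2-1/r)}\le1/2$. By induction, $g(\ell)=O(\ell^{2-1/r})$ for all powers of two, and~\eqref{eq:sum} gives $\fas(T)=O(n^{2-1/r})$.
\end{proof}

\section{Exceptional patterns}\label{sec:excep}
It remains to treat $a\le2$. The lower bounds are simple; the construction for $a=2$ is from~\cite{gn}.

\begin{proposition}
Let $H=\Delta(a,b,c)\neq\Delta_1$ with $a\le\min(b,c)$. Then $f(n,H)=\Omega(n)$, and if $a=2$ then $f(n,H)=\Omega(n\log n)$.
\end{proposition}

\begin{proof}
The tournament $H$ is strongly connected and has at least four vertices. So it does not appear in an $n$-vertex tournament having $\lfloor n/3\rfloor$ cyclic triangles among its strong components. This gives the first bound.

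Let $T_1$ be a single vertex. Form $T_{k+1}$ from two copies $A,B$ of $T_k$ and a vertex $z$, with $z\Rightarrow A\Rightarrow B\Rightarrow z$. Then $T_k$ has $2^k-1$ vertices. A perfect matching between $A$ and $B$ gives $2^k-1$ edge-disjoint cyclic triangles through $z$, so $\fas(T_k)\ge(k-2)2^{k-1}+1$ by induction. The tournament $\Delta_2$ is strongly connected, and remains so when any vertex is deleted. Hence a copy of it in $T_{k+1}$ lies in $A\cup\{z\}$ or $B\cup\{z\}$, and then in $A$ or $B$. By induction there is no such copy. Adding sinks gives the second bound for all $n$.
\end{proof}

For $a=2$, the recursion of the previous section no longer gives a linear bound on $g(\ell)$. We use a different argument, which ignores the given order inside the two intervals. It rests on the fact that every $\Delta_t$-free tournament has a set of vertices that behaves like a source, up to a number of exceptions that does not depend on the size of the tournament.

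\begin{lemma}\label{source}
For all $t,m\in\mathbb N$ there is an $E$ with the following property. Every $\Delta_t$-free tournament with at least $m$ vertices has an $m$-set $S$ such that at most $E$ vertices beat $2R$ or more vertices of $S$.
\end{lemma}

\begin{proof}
For an $m$-set $S$, let $\Phi(S)$ be the set of all vertices that beat at least $R$ vertices of $S$. Choose $S$ so that $|\Phi(S)|$ is as small as possible. Put $E_0=R2^{2R+m}$ and $E=2^{2m+E_0}$.

Suppose that more than $E$ vertices beat at least $2R$ vertices of $S$. Then more than $2^{m+E_0}$ of them beat the same $2R$-set $P\subset S$, so there is a transitive set $W$ of size $m+E_0+1$ with $W\Rightarrow P$. Let $S'$ consist of the $m$ vertices of $W$ that beat all its remaining vertices. Those $E_0+1$ remaining vertices lie in $\Phi(S)\setminus\Phi(S')$.

Now let $y\in\Phi(S')\setminus\Phi(S)$. No vertex of $P$ beats a vertex of $S'$, so $y\notin P$. As $y$ beats fewer than $R$ vertices of $P$, it is beaten by at least $R$ of them. So there are $R$-sets $P_y\subset P$ and $S_y\subset S'$ with
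\[ P_y\Rightarrow y\Rightarrow S_y\Rightarrow P_y. \]
There is no $\Delta_t$, so fewer than $R$ vertices $y$ share the same pair $(P_y,S_y)$. Hence $|\Phi(S')\setminus\Phi(S)|\le E_0$. It follows that $|\Phi(S')|<|\Phi(S)|$, contrary to the choice of $S$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:single}\textup{(ii)}]
Let $T$ be an optimally ordered tournament with no $\Delta(2,b,c)$, let $t=\max(b,c)$, and take $s\ge R$ from Lemma~\ref{separated}. Choose $N$ so that every two-colouring of $K_{N,N}$ has a monochromatic $K_{s,s}$. Put $m=4RN+1$, take $E$ from Lemma~\ref{source}, and let $D=N+m+E$. We show that $g(\ell)<2D\ell$ for all $\ell$. By~\eqref{eq:sum}, this gives $\fas(T)\le n+4Dn\log n$.

Suppose that $\ell$-separated intervals $I<J$ have at least $2D\ell$ backward edges between them. Then there are non-empty sets $I'\subset I$ and $J'\subset J$ such that every vertex of either set has at least $D$ back-neighbours in the other. Apply Lemma~\ref{source} to $T[I']$ and to the reverse of $T[J']$. We obtain $m$-sets $S\subset I'$ and $S^*\subset J'$ such that, with at most $E$ exceptions on each side, every vertex of $I'$ beats fewer than $2R$ vertices of $S$, and every vertex of $J'$ is beaten by fewer than $2R$ vertices of $S^*$.

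For each $v\in S^*$, choose a set $B_v\subset I'\setminus S$ of $N$ non-exceptional vertices with $v\Rightarrow B_v$. For each $u\in S$, choose a set $C_u\subset J'\setminus S^*$ of $N$ non-exceptional vertices with $C_u\Rightarrow u$. For fixed $v$, the relation $u\Rightarrow B_v$ fails for at most $2RN$ vertices $u\in S$. For fixed $u$, the relation $C_u\Rightarrow v$ fails for at most $2RN$ vertices $v\in S^*$. Since $4RNm<m^2$, both relations hold for some pair $(u,v)$.

There is no backward $K_{s,s}$ between $B_v$ and $C_u$, so there is a forward one. Its classes contain transitive sets $B\subset B_v$ and $C\subset C_u$ of sizes $b$ and $c$. Then $\{u,v\}\Rightarrow B\Rightarrow C\Rightarrow\{u,v\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:single}\textup{(i)}]
Let $t=\max(b,c)$, let $T$ be an optimally ordered tournament with no $\Delta(1,t,t)$, and put $\eps=1/(8R)$. By Lemma~\ref{heavy} and Proposition~\ref{kst}, an $\eps$-heavy vertex of a long interval would lie in a copy of $\Delta(1,t,t)$. So there is an $\ell_1=\ell_1(t)$ such that no interval of at least $\ell_1$ vertices has an $\eps$-heavy vertex. Let $D=\ell_1+2R$. We show that each vertex has fewer than $D$ back-neighbours on either side of it, whence $\fas(T)<Dn$.

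If not, take a shortest interval $I$ in which one of the end vertices has $D$ back-neighbours. By symmetry, this is the last vertex $v$. By minimality, each vertex of $I$ has at most $D$ back-neighbours in $I$ on either side. Let $B$ consist of the first $R$ back-neighbours of $v$ in $I$, and let $W$ be the part of $I$ after $B$. The vertex $v$ has $D-R\ge\ell_1$ back-neighbours in $W$, and it is not $\eps$-heavy there, so $|W|>8R(D-R)\ge4RD$. By Proposition~\ref{optimal}, at least $2RD$ vertices of $W$ beat $v$. At most $RD$ of them have a back-neighbour in $B$. Any $R$-set $C$ of the others satisfies $v\Rightarrow B\Rightarrow C\Rightarrow v$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have sorted all finite families of tournaments into three kinds, with an optimal general bound for the sparsest kind. The proof of that bound applies to every induced subgraph of the graph of backward edges, which is therefore $2^{O(\sqrt{\log n})}$-degenerate. So a tournament avoiding a fixed cyclic blow-up and a fixed tournament forest can be partitioned into $2^{O(\sqrt{\log n})}$ transitive sets. The single tournaments whose exclusion forces a transitive set of size $n^{1-o(1)}$ were characterised by Choromanski, Chudnovsky and Seymour~\cite{ccs}.

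The main question left open is the one inherited from~\cite{gn}: is the upper bound in Theorem~\ref{thm:single}(iii) always attained? We do not know this for $\Delta_9$. Short of settling it, one could try to show directly that $f(n,\Delta_t)=O(\ex(n,K_{\lceil t/2\rceil,t}))$ for $t\ge3$.

Two questions concern the sparsest families. For a single forbidden tournament, the only possible orders up to $n^{1+o(1)}$ are $0$, $n$ and $n\log n$, whereas two forbidden tournaments already allow $n2^{\Theta(\sqrt{\log n})}$. Which finite families have $f(n,\HH)=O(n\log n)$? Finally, our upper bound for $\Delta_2$ has a very large constant, while the construction gives $(1/2-o(1))\,n\log n$ for $n=2^k-1$. It would be interesting to know whether $f(n,\Delta_2)/(n\log n)$ converges, and to what.

\end{document}
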